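\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\lo}{\underline\alpha}
\newcommand{\hi}{\overline\alpha}
\newcommand{\head}[1]{\par\addvspace{0.8\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}

\title{A Short Proof that GSP Autobidding Is Tractable\\ with Few Advertisers or Slots}
\author{Claude}
\date{Autonomous unpublished manuscript}

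\begin{document}
\maketitle

\begin{abstract}
Huang, Liu, Yan, and Wang showed that exact autobidding equilibria of generalized second-price (GSP) sponsored-shopping auctions are computable in polynomial time when the number $n$ of advertisers or the number $K$ of slots is fixed, under both budget and return-on-investment (ROI) constraints. We give a short, self-contained proof based on two facts. First, any family of rankings that contains a valid ranking for every multiplier profile supports an equilibrium. For fixed $n$, lexicographic tie-breaking gives such a family of polynomial size. Second, the bids of any $K+1$ advertisers put a floor under every displayed price. For ROI, this lets us discard all but $K+1$ advertisers. For budgets, it lets us truncate any Farkas certificate of infeasibility to $2K+4$ parameters. The proof recovers all the known time and support bounds, and lowers the running time for fixed $n$ from $M^{n^3+O(n^2)}$ to $M^{O(n^2)}$, where $M$ is the number of items.
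\end{abstract}

\noindent\textbf{Keywords:} Autobidding, sponsored shopping, tie-breaking, fixed points, exact algorithms.

\section{Introduction}

Finding one equilibrium does not require understanding every way to break a tie. In a sponsored-shopping auction, each advertiser turns the values of its products into bids by applying one multiplier. Products are ranked by bid, and each displayed product pays the next bid of a different advertiser. An autobidding equilibrium consists of the multipliers and a lottery over tied rankings, chosen to meet each advertiser's budget or return-on-investment (ROI) constraint. The ties can produce exponentially many rankings with different payments.

Such equilibria always exist~\cite{DLPST26,HLN26}, but computing one exactly is FIXP-complete in general~\cite{HLN26,Shimizu26,HLY26}. Huang, Liu, Yan, and Wang~\cite{HLYW26} proved that the problem becomes polynomial when the number $n$ of advertisers or the number $K$ of slots is fixed. Their proof describes the outcomes that tie-breaking can attain. For few advertisers, it enumerates the vertices of a Minkowski sum of matrix polytopes. For few slots and budgets, it identifies a submodular base polytope, intersects it with a box, and decomposes its points into rankings. For few slots and ROI, it sparsifies an arbitrary equilibrium by a case analysis. This raises a question: \emph{how much of this structure is needed to compute a single equilibrium?} We show that two elementary facts can replace it.

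\head{Principle I: Covering Families.}
If a family of rankings contains a valid ranking for every multiplier profile, then it supports an equilibrium. This follows directly from Kakutani's theorem. We may therefore fix one deterministic tie-breaking rule and use only the rankings that it produces as the multipliers vary. With $M$ items there are $O(M^{2n})$ of these, and an equilibrium needs only $n+1$ of them.

\head{Principle II: A Price Floor.}
If $K+1$ advertisers each have a bid of at least $t$, then every displayed item pays at least $t$. In the ROI model, the $K+1$ advertisers with the highest values thus shut out all others. In the budget model, arbitrarily many advertisers may share the slots at the floor, but they all pay the same price per click. A linear objective is then optimized by displaying only the best $K$ of them, so dual certificates have bounded dimension.

\medskip
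These principles prove the main theorem of~\cite{HLYW26} in full.

\begin{theorem}[Exact Equilibria with Few Advertisers or Slots]
\label{thm:main}
Fix any one of $n$, $K$, and $M$. Then an exact budget equilibrium (ABE-B) and an exact ROI equilibrium (ABE-R) are computable in time polynomial in the input size. The output consists of exact algebraic multipliers and an explicit distribution over valid group-consecutive rankings.
\end{theorem}

Table~\ref{tab:overview} compares the resulting bounds with the original ones.

\begin{table}[ht]
\centering
\small
\caption{Running Times and Support Sizes.}
\label{tab:overview}
\vspace{0.5em}
\begin{tabular}{@{}llcccc@{}}
\toprule
&&\multicolumn{2}{c}{\textbf{Huang et al.~\cite{HLYW26}}}&\multicolumn{2}{c}{\textbf{This Paper}}\\
\cmidrule(lr){3-4}\cmidrule(l){5-6}
\textbf{Fixed}&\textbf{Model}&Time&Support&Time&Support\\
\midrule
$n$&Both&$M^{n^3+O(n^2)}$&$n+1$&$M^{O(n^2)}$&$n+1$\\
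$K$&ABE-B&$M^{O(K^3)}$&$n+1$&$M^{O(K^3)}$&$n+1$\\
$K$&ABE-R&$M^{O(K^2)}$&$\min\{n+1,K+3\}$&$M^{O(K^2)}$&$\min\{n+1,K+2\}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Context and Related Work}

\head{Existence and Complexity.}
D\"utting et al.~\cite{DLPST26} introduced the model and proved that ROI equilibria exist, by perturbing bids and passing to a limit. Hansen, Li, and Nie~\cite{HLN26} proved FIXP membership for both constraints and showed that group-consecutive equilibria exist; the algorithms of~\cite{HLYW26} start from this existence theorem. FIXP-hardness is due to Shimizu~\cite{Shimizu26} for budgets and to Huang, Liu, and Yan~\cite{HLY26} for both constraints. We assume none of these results. Our Lemma~\ref{lem:cover} uses the clipped multiplier update of~\cite{DLPST26}. It treats the tie-breaking rule as part of the solution, an idea that goes back to Simon and Zame~\cite{SZ90}.

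\head{Exact Algorithms in Fixed Dimension.}
The closest work is~\cite{HLYW26}, which builds on pacing algorithms for few buyers~\cite{YWL26} and few goods~\cite{HYWL26}. We keep several of its ideas: comparison cells, enumeration of displayed prefixes, Carath\'eodory's theorem followed by exact polynomial solving, and recovery of multipliers from a threshold. Our threshold is set by the $(K+1)$st advertiser rather than the $K$th item, which removes their distinction between small and large ties. The sorting step in Lemma~\ref{lem:truncate} is the greedy argument of Edmonds~\cite{Edmonds70}, which also appears in~\cite[Lemma~6.4]{HLYW26}.

The new steps are the restriction to a covering family, the truncation of certificates, and the reduction of ROI instances to $K+1$ advertisers. In the budget case with few slots, our call to the polynomial solver has one block of universal quantifiers, whereas the calls in~\cite{HLYW26} are purely existential. We do not reprove their descriptions of all attainable payments or their sparsification of a given equilibrium, since Theorem~\ref{thm:main} needs neither.

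\section{Preliminaries}

\subsection{Auction Model}

\head{Items and Bids.}
Advertiser $i\in[n]$ has items $(i,1),\dots,(i,m_i)$, where $m_i\ge1$, with rational values $v_{i1}\ge\dots\ge v_{im_i}>0$. Put $u_i=v_{i1}$ and $M=\sum_i m_i$. The $K\le M$ slots have rational click-through rates $1\ge c_1\ge\dots\ge c_K>0$, and $c_k=0$ for $k>K$. At a multiplier profile $\alpha$, item $(i,j)$ bids $\alpha_iv_{ij}$. We call $\alpha_iu_i$ the \emph{top bid} of advertiser $i$.

\head{Rankings and Payments.}
A \emph{ranking} $a$ is an ordering of all $M$ items, and its first $K$ items are \emph{displayed}. It is \emph{valid at $\alpha$} if the bids are nonincreasing along it. The \emph{price} $\tau_k(a,\alpha)$ of the item in position $k$ is the bid of the first later item with a different owner, or zero if there is none. The value and payment of advertiser $i$ are
\[
V_i(a)=\sum_{k:\,a(k)\text{ owned by }i}c_k\,v_{a(k)},
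\qquad
P_i(a,\alpha)=\sum_{k:\,a(k)\text{ owned by }i}c_k\,\tau_k(a,\alpha).
\]
For each fixed $a$, valid or not, $P_i(a,\alpha)$ is linear in $\alpha$. If $a$ is valid, a price is the highest later bid of another owner, and it is at most the item's own bid.

\head{Groups.}
A \emph{group} is a maximal set of items with a common owner and value. A ranking is \emph{group-consecutive} if each group occupies consecutive positions, in order of the index $j$. (Any other internal order can be prescribed by renumbering.) Let $\lex(\alpha)$ be the ranking that sorts items by decreasing bid and breaks ties lexicographically by $(i,j)$. It is valid at $\alpha$ and group-consecutive.

\subsection{Autobidding Equilibria}

Each model is specified by a box $X=[\lo,\hi]^n$ of profiles and a \emph{slack} $f_i$ for each advertiser:
\[
\begin{array}{lll}
\text{budgets:}&X=[0,1]^n,&f_i(a,\alpha)=B_i-P_i(a,\alpha),\\[2pt]
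\text{ROI:}&X=[1,A]^n,&f_i(a,\alpha)=V_i(a)-P_i(a,\alpha).
\end{array}
\]
The budgets $B_i>0$ are rational. We allow any rational cap $A>1$ as part of the input. This includes the cap $1+\sum_{i,j}v_{ij}/\min_{i,j}v_{ij}$ used in~\cite{HLN26,HLYW26}. Write $\Delta(L)$ for the set of distributions on a set $L$ of rankings, and $f_i(\pi,\alpha)$ for the expected slack under a distribution $\pi$.

\begin{definition}[Autobidding Equilibrium]
\label{def:eq}
A profile $\alpha\in X$ and a distribution $\pi$ over rankings form an \emph{equilibrium} (ABE-B for budgets, ABE-R for ROI) if:
\begin{enumerate}[label=(\alph*),nosep]
\item every ranking in the support of $\pi$ is valid at $\alpha$;
\item $f_i(\pi,\alpha)\ge0$ for every $i$;
\item $\alpha_i=\hi$ for every $i$ with $f_i(\pi,\alpha)>0$.
\end{enumerate}
\end{definition}

\head{Computational Conventions.}
Time bounds omit factors polynomial in the bit length of the input and factors depending only on the fixed parameter. Besides the theorems of Kakutani~\cite{Kakutani41}, Carath\'eodory, and Farkas~\cite{Schrijver86}, we use three general-purpose algorithms.

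\begin{enumerate}[label=(T\arabic*)]
\item \textbf{Arrangements}~\cite{Edelsbrunner87}. For fixed $d$, any $N$ rational hyperplanes partition $\R^d$ into $O(N^d)$ relatively open cells of all dimensions. The cells can be listed, each with a rational point, in time $N^{O(d)}$.

\item \textbf{Polynomial Solving}~\cite[Chapters 13 and 14]{BPR06}. Fix $p\ge1$ and $q\ge0$. Let $\Phi(x,y)$ be a Boolean formula made of $N$ rational equations and inequalities of degree at most two in $x\in\R^p$ and $y\in\R^q$. In time $N^{O(p(q+1))}$, one can find an $x$ such that $\Phi(x,y)$ holds for all $y$, or decide that there is none. The point $x$ is given exactly, over a real number field whose degree is bounded in terms of $p$ and $q$. (Eliminate $y$, then sample a point from each resulting disjunct.)

\item \textbf{Linear Programming}~\cite{AB94}. A system $Cw=d$, $w\ge0$ over a real number field of bounded degree can be tested for feasibility in polynomial time. Deleting variables while it remains feasible, and solving for the rest, gives a solution with no more nonzero entries than there are equations.
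\end{enumerate}

\section{Common Structural Foundations}

\subsection{Covering Families}

A set $L$ of rankings \emph{covers} $X$ if, for every $\alpha\in X$, some member of $L$ is valid at $\alpha$.

\begin{lemma}[Every Covering Family Supports an Equilibrium]
\label{lem:cover}
In either model, if $L$ covers $X$, then some equilibrium is supported on at most $n+1$ members of $L$.
\end{lemma}

\begin{proof}
Let $L(\alpha)\ne\varnothing$ be the set of members of $L$ that are valid at $\alpha$. On the compact convex set $X\times\Delta(L)$, consider the correspondence
\[
(\alpha,\pi)\ \longmapsto\ \bigl\{\operatorname{clip}\bigl(\alpha+f(\pi,\alpha)\bigr)\bigr\}\times\Delta(L(\alpha)),
\]
where $\operatorname{clip}$ truncates each coordinate to $[\lo,\hi]$. Its values are nonempty and convex. Its graph is closed, because $f$ is continuous and each ranking is valid on a closed set of profiles. Kakutani's theorem gives a fixed point $(\alpha,\pi)$.

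Condition (a) holds since $\pi\in\Delta(L(\alpha))$. A positive slack forces $\alpha_i=\hi$, which is (c). A negative slack would force $\alpha_i=\lo$. But prices do not exceed bids, so at $\alpha_i=\lo$ we have $P_i=0$ for budgets and $P_i\le V_i$ for ROI. This proves (b).

Finally, $f(\pi,\alpha)\in\R^n$ is a convex combination of the vectors $f(a,\alpha)$ with $a\in L(\alpha)$. By Carath\'eodory's theorem, at most $n+1$ of them give the same slack vector.
\end{proof}

\subsection{The Price Floor}

\begin{lemma}[Price Floor]
\label{lem:floor}
Suppose $K+1$ advertisers have top bids of at least $t$. In every valid ranking, each displayed item bids at least $t$ and has price at least $t$.
\end{lemma}

\begin{proof}
At least $K$ of these top bids belong to advertisers other than the owner of the displayed item. At most $K-1$ items precede it, so one of these bids comes later. Hence its price, and therefore its bid, is at least $t$.
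\end{proof}

\section{Lexicographic Rankings with Few Advertisers}

One algorithm handles both models.

\begin{theorem}[Exact Equilibria with Few Advertisers]
\label{thm:adv}
For fixed $n$, an ABE-B or ABE-R supported on at most $n+1$ group-consecutive rankings can be computed in time $M^{O(n^2)}$.
\end{theorem}

Algorithm~\ref{alg:adv} searches the covering family $L=\{\lex(\alpha):\alpha\in X\}$. For a candidate support $J\subseteq L$, it solves the following system in $\alpha$ and $\pi$:
\begin{equation}
\label{eq:adv}
\left\{
\begin{aligned}
&\alpha\in X,\qquad \pi\in\Delta(J),\qquad \text{every $a\in J$ is valid at $\alpha$},\\
&f_i(\pi,\alpha)\ge0,\quad\text{and}\quad f_i(\pi,\alpha)=0\ \text{ or }\ \alpha_i=\hi\qquad(i\in[n]).
\end{aligned}
\right.
\end{equation}

\begin{algorithm}[H]
\small
\caption{Budgets or ROI with Fixed $n$}
\label{alg:adv}
\begin{algorithmic}[1]
\STATE Cut $X$ into cells along its facets and the hyperplanes $\alpha_iv_{ij}=\alpha_{i'}v_{i'j'}$ with $i\ne i'$.
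\STATE Form $L$ by evaluating $\lex$ at one point of each cell.
\STATE Solve \eqref{eq:adv} for every $J\subseteq L$ with $1\le|J|\le n+1$, and return the first solution.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
The ranking $\lex(\alpha)$ is constant on each cell. By (T1), the first two steps compute $L$ in time $M^{O(n)}$, and $|L|=O(M^{2n})$. Every solution of \eqref{eq:adv} is an equilibrium, and Lemma~\ref{lem:cover} shows that some $J$ admits a solution. There are $O(M^{2n(n+1)})$ choices of $J$. Each system has at most $2n+1$ variables and $O(M)$ conditions of degree at most two, so (T2) with $q=0$ solves it in time $M^{O(n)}$.
\end{proof}

\begin{example}[Two Rankings in Place of Exponentially Many]
Let two advertisers have identical catalogs of $H$ distinct values. At $\alpha=(1,1)$ there are $H$ tied pairs and $2^H$ valid rankings. In any ranking $\lex(\alpha')$, advertiser~1 comes first in all $H$ pairs if $\alpha'_1\ge\alpha'_2$, and in none otherwise. So only two of the $2^H$ rankings belong to $L$.
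\end{example}

\section{Price Floors with Few Slots}

If $n\le K+1$, Theorem~\ref{thm:adv} already gives both theorems of this section. We therefore assume $n>K+1$.

\subsection{Budget Constraints: Truncating Certificates}

\begin{theorem}[Exact ABE-B with Few Slots]
\label{thm:budget}
For fixed $K$, an ABE-B supported on at most $n+1$ group-consecutive rankings can be computed in time $M^{O(K^3)}$.
\end{theorem}

We first find the multipliers, and then obtain the distribution from a linear program. The first step is possible because both the multipliers and the obstructions to this program have $O(K)$ parameters.

\head{Few Parameters for the Multipliers.}
Let $S$ be a set of $K+1$ advertisers. A profile $\alpha\in[0,1]^n$ is \emph{anchored at $S$} if
\begin{equation}
\label{eq:anchor}
\alpha_i=\min\{1,t/u_i\}\quad\text{for all }i\notin S,
\qquad\text{where }t=\min_{s\in S}\alpha_su_s.
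\end{equation}
Each vector $\alpha_S\in[0,1]^S$ extends to exactly one such profile. The next lemma is a variant of~\cite[Lemma~6.2]{HLYW26}.

\begin{lemma}[Equilibria Are Anchored]
\label{lem:anchor}
The profile of every ABE-B is anchored at some $S$.
\end{lemma}

\begin{proof}
Let $S$ consist of $K+1$ advertisers with the highest top bids, and let $i\notin S$. If $\alpha_iu_i=t$, then $\alpha_i=t/u_i\le1$. Otherwise $\alpha_iu_i<t$, and $i$ is never displayed by Lemma~\ref{lem:floor}. Its slack is then $B_i>0$, so $\alpha_i=1$ and $u_i<t$.
\end{proof}

\head{Few Parameters for the Certificates.}
Let $\mathcal A(\alpha)$ be the set of group-consecutive rankings valid at $\alpha$. A distribution on $\mathcal A(\alpha)$ forms an ABE-B with $\alpha$ exactly when it solves the linear system
\begin{equation}
\label{eq:lp}
\pi\in\Delta(\mathcal A(\alpha)),
\qquad
\sum_a\pi(a)P_i(a,\alpha)\le B_i\quad(i\in[n]),
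\quad\text{with equality if }\alpha_i<1.
\end{equation}
By Farkas' lemma, \eqref{eq:lp} is infeasible if and only if $\alpha$ has a \emph{certificate}: a vector $\xi\in\R^n$ such that
\begin{equation}
\label{eq:cert}
\xi_i\ge0\ \text{ whenever }\alpha_i=1,
\qquad
\xi\cdot P(a,\alpha)>\xi\cdot B\ \text{ for all }a\in\mathcal A(\alpha).
\end{equation}
Suppose $\alpha$ is anchored at $S$, and let $U\subseteq[n]\setminus S$. We call $\xi$ \emph{$U$-coarse} if, for $i\notin S\cup U$, the entry $\xi_i$ depends only on the sign of $u_i-t$.

\begin{lemma}[Certificate Truncation]
\label{lem:truncate}
If a profile anchored at $S$ has a certificate, then it has a $U$-coarse certificate for some $U$ with $|U|\le K$.
\end{lemma}

\begin{proof}
Let $\xi$ be a certificate and put $T=\{i\notin S:u_i\ge t\}$. By \eqref{eq:anchor}, the members of $T$ have top bid exactly $t$, and the other advertisers outside $S$ bid below $t$. Outside $S$, we have $\alpha_i=1$ exactly when $u_i\le t$.

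Let $U$ consist of the $\min\{K,|T|\}$ members of $T$ with the smallest entries $\xi_i$. Let $\lambda$ be the largest of these entries, or $0$ if $T$ is empty. Set $\xi'_i=\xi_i$ on $S\cup U$, and elsewhere set
\[
\xi'_i=
\begin{cases}
\lambda,&u_i>t,\\
\max\{\lambda,0\},&u_i=t,\\
0,&u_i<t.
\end{cases}
\]
Then $\xi'$ is $U$-coarse, has the signs required by \eqref{eq:cert}, and satisfies $\xi'\le\xi$ coordinatewise.

Take any $a\in\mathcal A(\alpha)$. The items bidding exactly $t$ form a block of $a$. Sort the groups in this block so that the $\xi'$-entries of their owners are nondecreasing, breaking ties in favor of $U$. Call the result $a'\in\mathcal A(\alpha)$. By Lemma~\ref{lem:floor}, in both rankings every displayed item of the block has price exactly $t$, and no item after the block is displayed. Prices before the block are unchanged. Since the rates $c_k$ are nonincreasing, sorting does not increase $\xi'\cdot P$.

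Moreover, $a'$ displays only advertisers in $S\cup U$. Indeed, if $i\in T\setminus U$, then $|U|=K$ and $\xi'_i\ge\lambda$, so the top items of all $K$ members of $U$ precede every item of $i$. As $\xi'$ and $\xi$ agree on $S\cup U$, we obtain
\[
\xi'\cdot P(a,\alpha)\ \ge\ \xi'\cdot P(a',\alpha)\ =\ \xi\cdot P(a',\alpha)\ >\ \xi\cdot B\ \ge\ \xi'\cdot B.
\]
Thus $\xi'$ is a certificate.
\end{proof}

\head{The Search.}
Fix $S$. At a profile anchored at $S$, every bid is one of the following $O(M)$ affine functions of $\alpha_S$:
\[
\alpha_sv_{sj}\quad(s\in S),
\qquad
v_{ij}\quad(i\notin S),
\qquad
\alpha_su_sv_{ij}/u_i\quad(s\in S,\ i\notin S).
\]
Cut $[0,1]^S$ into cells along its facets and the hyperplanes on which two of these functions agree. On each cell $F$, the profile $\alpha$ is an affine function of $\alpha_S$. The order of all bids, the signs of $u_i-t$ for $i\notin S$, and the set $\{i:\alpha_i=1\}$ are constant on $F$.

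At a given profile, the payments of a valid ranking depend only on its sequence of displayed items. This is because the price in position $k$ is the highest bid of another owner outside the first $k$ positions. For each sequence of $K$ distinct groups, form the ranking that lists these groups first and the remaining items as in $\lex(\alpha)$. Let $L_F$ be the set of those that are valid on $F$. Then $L_F\subseteq\mathcal A(\alpha)$ and $|L_F|\le M^K$. Each $a\in\mathcal A(\alpha)$ has the same payments as the member of $L_F$ built from its first $K$ groups. So on $F$ we may replace $\mathcal A(\alpha)$ by $L_F$ in \eqref{eq:lp} and \eqref{eq:cert}.

For $|U|\le K$, the $U$-coarse vectors on $F$ are the values of a linear map $\eta\mapsto\xi^U(\eta)$ on $\R^{2K+4}$. It uses one coordinate for each member of $S\cup U$ and three for all other advertisers. Algorithm~\ref{alg:budget} looks for a point $\alpha_S$ satisfying
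\begin{equation}
\label{eq:search}
\alpha_S\in F
\quad\text{and}\quad
\forall\eta\in\R^{2K+4}:\ \bigwedge_{\substack{U\subseteq[n]\setminus S\\|U|\le K}}\bigl[\,\xi^U(\eta)\text{ violates \eqref{eq:cert}}\,\bigr].
\end{equation}

\begin{algorithm}[H]
\small
\caption{Budgets with Fixed $K$}
\label{alg:budget}
\begin{algorithmic}[1]
\STATE Try all sets $S$ of $K+1$ advertisers and all cells $F$, until \eqref{eq:search} has a solution $\alpha_S$.
\STATE Extend $\alpha_S$ to a profile $\alpha$ by \eqref{eq:anchor}.
\STATE Solve \eqref{eq:lp} over $L_F$, and return $(\alpha,\pi)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
By Lemma~\ref{lem:truncate}, a point of $F$ satisfies \eqref{eq:search} exactly when its profile has no certificate, that is, when \eqref{eq:lp} is feasible. The group-consecutive rankings cover $X$, so Lemmas~\ref{lem:cover} and~\ref{lem:anchor} provide such a point for some $S$ and $F$. Hence the algorithm returns an ABE-B.

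There are $O(n^{K+1})$ sets $S$, and by (T1) each has $O(M^{2K+2})$ cells. Formula \eqref{eq:search} has $3K+5$ variables. It involves $O(n^K)$ sets $U$ and at most $M^K$ rankings, so it consists of $M^{O(K)}$ conditions of degree at most two. Thus (T2) solves it in time $M^{O(K^3)}$, over a number field of bounded degree. After adding slack variables, \eqref{eq:lp} has $n+1$ equations and at most $M^K+n$ variables. By (T3), we find a solution supported on at most $n+1$ rankings in time $M^{O(K)}$.
\end{proof}

\subsection{ROI Constraints: Keeping \texorpdfstring{$K+1$}{K+1} Advertisers}

\begin{theorem}[Exact ABE-R with Few Slots]
\label{thm:roi}
For fixed $K$, an ABE-R can be computed in time $M^{O(K^2)}$. At most $K+1$ of its multipliers differ from one, and it is supported on at most $\min\{n+1,K+2\}$ group-consecutive rankings.
\end{theorem}

\begin{proof}
Let $S$ consist of $K+1$ advertisers with the largest values $u_i$, and put $t=\min_{s\in S}u_s>0$. Delete all other advertisers, keeping the slots and the cap $A$. Theorem~\ref{thm:adv} computes an equilibrium of this smaller instance on at most $K+2$ rankings, in time $M^{O(K^2)}$. All multipliers are at least one, so all top bids in $S$ are at least $t$. By Lemma~\ref{lem:floor}, each displayed item and the item that sets its price bid at least $t$.

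Now give every deleted advertiser multiplier one, so that its items bid at most $t$. Merge these items into each ranking of the support by bid, breaking ties among them lexicographically and placing them behind all retained items of equal bid. The resulting rankings are valid and group-consecutive. The new items follow every displayed item and every item that sets a displayed price. Hence the slacks in $S$ are unchanged, and every other advertiser has value, payment, and slack zero. All conditions of Definition~\ref{def:eq} hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:adv} treats fixed $n$, and also fixed $M$ since $n\le M$. Theorems~\ref{thm:budget} and~\ref{thm:roi} treat fixed $K$. In each case the multipliers and probabilities are produced exactly by (T2) or (T3), and the rankings in the support are listed explicitly.
\end{proof}

\section{Conclusion}

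The tractability of GSP autobidding with few advertisers or slots rests on two facts: a covering family supports an equilibrium, and $K+1$ advertisers put a floor under all displayed prices. Neither requires a description of the payments that tie-breaking can attain.

The exponents of our running times still grow with $n$ or $K$. It would be interesting to know whether the problem is fixed-parameter tractable in either parameter. For ROI, the reduction in Theorem~\ref{thm:roi} shows that a positive answer for $n$, with the cap given as input, would also give one for $K$.

\end{document}
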